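\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Linear isometries and modular functionals of Nakano spaces}
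\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We remove the lattice structure from Ben Yaacov's rigidity and
  definability theorems for Nakano spaces.

  We first show that every linear isometric embedding of an atomless
  Nakano space with non-constant exponent in another Nakano space
  preserves the modular functional, and is a weighted composition away
  from the exponent $2$.
  The same holds for every isometric embedding of a Nakano space in
  itself.
  In infinite dimension we determine the limit exponents for which it
  can fail.

  We then pass to the pure Banach space language.
  For every compact range of exponents, Nakano spaces form an
  elementary class, the modular functional is definable, and the
  atomless theory is model complete.
  Once the modular functional is named, this theory eliminates
  quantifiers exactly when the range avoids $4,6,8,\ldots$
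\end{abstract}

\maketitle

\section*{Introduction}

Given a bounded measurable exponent $p\geq1$, the \emph{Nakano space}
$L_{p(\cdot)}(X,\fB,\mu)$ consists of the real functions whose
\emph{modular functional} $\Theta(f)=\int|f|^p\,d\mu$ is finite, and
its unit ball is $\{\Theta\leq1\}$.
Building on Poitevin's thesis \cite{Poi}, Ben Yaacov \cite{BY} proved
that in dimension at least two an isometric \emph{lattice} embedding of
one such space in another is, up to a density change, an extension by
zeros, and therefore preserves $\Theta$.
He deduced that in the language of Banach lattices $\Theta$ is
definable and the complete atomless theories are model complete.

We ask how much of this survives when the order is forgotten.
\begin{itemize}
\item Does a linear isometric embedding preserve $\Theta$?
  Not always, since $L_s$ embeds in $L_t$ when $t<s\leq2$ or $s=2$.
  On the positive side, Lamperti's description \cite{Lam} of the
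  embeddings of $L_p$ in $L_p$, $p\neq2$, is known to extend to Nakano
  spaces whose exponents are bounded below by a number greater than
  $2$; see Raynaud \cite{Ray}, who traces this to \cite{JKL}.
  Surjective isometries are studied in \cite{JKL}, and for sequence
  spaces in work of Skorik recalled in \cite{Gip}.
  Gipson \cite{Gip} describes the operators which preserve $\Theta$ on
  a Nakano sequence space with exponents on one side of $2$, and leaves
  open whether all isometries of a Nakano sequence space into itself
  preserve $\Theta$.
  For Orlicz spaces see \cite{Ran,dRF}.
\item Are Nakano spaces axiomatisable as Banach spaces?
  Raynaud \cite{Ray} proved this for exponents in a compact subset of
  $(2,\infty)$, using preservation of disjointness.
  That property fails as soon as the exponent $2$ is allowed.
\item Is $\Theta$ definable from the norm and the linear structure, and
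  does model completeness persist?
  What becomes of Poitevin's quantifier elimination?
\end{itemize}

Section~\ref{sec:FA} deals with the first question and uses no logic.
Call $s$ a \emph{limit exponent} of a Nakano space if, for every
$\varepsilon>0$, the functions supported in $\{|p-s|<\varepsilon\}$
form an infinite-dimensional space.
For an atomless space these are just the essential values of $p$.
Our main theorem is the following.

\begin{thm*}
  Let $T\colon N\to N'$ be a linear isometric embedding of Nakano
  spaces, $\dim N\geq2$.
  Then $T$ preserves the modular functional in each of these cases:
  \begin{enumerate}
  \item $N$ is infinite-dimensional, unless $N$ has a single limit
    exponent $s$ and $N'$ has a limit exponent $t$ with $t<s\leq2$ or
    $t\neq s=2$;
  \item $\dim N\geq3$ and $p>2$ on a set of positive measure;
  \item $T$ is onto.
  \end{enumerate}
  In these cases $T$ is the direct sum of a Hilbert space isometry on
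  $\{p=2\}$ and of a map on $\{p\neq2\}$ which, up to changes of sign
  and of density, is an extension by zeros.
\end{thm*}

The pairs $(s,t)$ excluded in (i) are exactly those for which $s\neq t$
and $L_s$ embeds isometrically in $L_t$, so none can be dropped.
Among atomless spaces, therefore, only the spaces $L_s$ with $1<s\leq2$
admit an embedding which does not preserve $\Theta$.
Moreover, every embedding of a Nakano space in itself preserves
$\Theta$, which settles Gipson's question for bounded exponents.
Item (i) is the principal new point.
Items (ii) and (iii) overlap with the work cited above, and we prove
them in the generality we need.
In the presence of atoms the excluded case also contains
counterexamples with non-constant exponent (Example~\ref{exm:Sharp}).
We do not classify the embeddings in that case, nor the
finite-dimensional embeddings not covered by (ii) and (iii).

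Section~\ref{sec:Setting} recalls the model theory we use, and
Section~\ref{sec:Def} answers the other two questions for all ranges of
exponents.

\begin{thm*}
  Let $K\subseteq[1,\infty)$ be compact and non-empty.
  In the Banach space language, the Nakano spaces whose exponent has
  essential range equal to $K$ (or contained in $K$) form an elementary
  class.
  The modular functional is uniformly definable in its members of
  dimension at least two, and is both $\inf$- and $\sup$-definable in
  the complete theory of each member.
\end{thm*}

\begin{thm*}
  The Banach space theory of atomless Nakano spaces with essential
  range $K$ is model complete.
  With a symbol for $\Theta$ added, it eliminates quantifiers if and
  only if $K\cap\{4,6,8,\ldots\}=\varnothing$.
\end{thm*}

\section{Isometric embeddings}
\label{sec:FA}

\subsection{Nakano spaces and their exponents}

\begin{conv}
  Scalars are real.
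  As in \cite{BY}, measure spaces are strictly localisable (disjoint
  unions of finite measure spaces), and all exponents take values in a
  fixed interval $[1,r]$, where we take $r\geq2$.
  We write $N=L_{p(\cdot)}(X,\fB,\mu)$ and
  $N'=L_{q(\cdot)}(Y,\fC,\nu)$, with modular functionals $\Theta$ and
  $\Theta'$.
  An \emph{embedding} is a linear isometric map $T\colon N\to N'$, and
  we always put $\Phi=\Theta'\circ T$.
\end{conv}

Both $\Theta(f)$ and $\Phi(f)$ lie between $\|f\|$ and $\|f\|^r$, so
\begin{equation}
  \label{eq:Compare}
  \min\{\Theta(f)^r,\Theta(f)^{1/r}\}\leq\Phi(f)
  \leq\max\{\Theta(f)^r,\Theta(f)^{1/r}\}.
\end{equation}
Modular functionals are uniformly continuous on bounded sets.
A Nakano space is order continuous, so its closed ideals are bands, and
each band consists of the functions supported in some measurable set.
A direct sum of Nakano spaces means the Nakano space over the disjoint
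union, so that the modular functionals add.

For Borel $C\subseteq[1,r]$ let $P_Cf=\chi_C(p)f$ and $N[C]=P_CN$.
We write $N[2]$ for the Hilbert space $N[\{2\}]$ and $N^\circ$ for the
complementary band.
For $f\in N$ let $m_f(C)=\Theta(P_Cf)$.
This is a finite measure on $[1,r]$, and
\[
  \Theta(xf)=\int x^v\,dm_f(v)\qquad(x>0).
\]
By uniqueness of Laplace transforms, the values $\Theta(xf)$ for small
$x$ determine $m_f$.
Thus $T$ preserves the modular functional as soon as $\Phi=\Theta$ on
the open unit ball, and in that case $m_{Tf}=m_f$ for all $f$.
Note that $f\in N[C]$ if and only if $m_f$ is carried by $C$.

\begin{fct}[{\cite{Poi}; see \cite[Fact~2.5]{BY}}]
  \label{fct:Ultra}
  An ultrapower $N^\cU$ of a Nakano space is a Nakano space with the
  same essential range, and with modular functional
  $\Theta([f_n])=\lim_\cU\Theta(f_n)$.
\end{fct}

In particular $m_{[f_n]}$ is the weak limit of $m_{f_n}$ along $\cU$.

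\begin{dfn}
  The set $\Lambda(N)$ of \emph{limit exponents} of $N$ consists of all
  $s$ such that $N[I]$ is infinite-dimensional for every neighbourhood
  $I$ of $s$.
\end{dfn}

The set $\Lambda(N)$ is compact, and $N[C]$ is finite-dimensional for
every compact $C$ disjoint from it.
Hence $\Lambda(N)\neq\varnothing$ exactly when $\dim N=\infty$.
If $N$ is atomless, $\Lambda(N)$ is the essential range of $p$.
We also have
\begin{equation}
  \label{eq:LambdaUltra}
  \Lambda(N^\cU)=\Lambda(N).
\end{equation}
Indeed, $N[I]\subseteq N^\cU[I]$ always holds.
If $I$ is open and $N[I]$ is finite-dimensional, then
$N^\cU=N[I]\oplus N[I^c]^\cU$, and $m_w$ is carried by $I^c$ for $w$ in
the second summand, so $N^\cU[I]=N[I]$.

\subsection{Maps which preserve the modular functional}

These maps are described by Lamperti's argument (compare \cite{Gip}).
For later use define
\[
  Q(f,g)=f\chi_{\{fg>0,\ p\neq2\}}.
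\]

\begin{prp}
  \label{prp:Form}
  Let $T\colon N\to N'$ be linear and preserve the modular functional.
  \begin{enumerate}
  \item $TP_C=P_CT$ for every Borel $C$.
    In particular $T$ maps $N[2]$ isometrically into $N'[2]$.
  \item There is a measurable $\epsilon\colon Y\to\{\pm1\}$ such that
    $\epsilon T$ is a Banach lattice embedding on $N^\circ$.
  \item After a density change on $Y$, for every $A\subseteq\{p\neq2\}$
    of finite measure $\epsilon T\chi_A$ is the characteristic function
    of a set $\theta A$, and
    $\nu(\theta A\cap q^{-1}C)=\mu(A\cap p^{-1}C)$ for all Borel $C$.
  \item $TQ(f,g)=Q(Tf,Tg)$ for all $f,g\in N$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Since $m_{Tf}=m_f$, the map $T$ sends $N[C]$ into $N'[C]$.
  Applying this to $C$ and to its complement gives (i).

  For $v\neq2$, the number $|x+y|^v+|x-y|^v-2|x|^v-2|y|^v$ vanishes if
  $xy=0$, and otherwise is non-zero and has the sign of $v-2$.
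  So on each of the bands $\{p<2\}$ and $\{p>2\}$, disjointness of $f$
  and $g$ is equivalent to
  $\Theta(f+g)+\Theta(f-g)=2\Theta(f)+2\Theta(g)$, and likewise in
  $N'$.
  By (i), $T$ preserves disjointness on $N^\circ$.
  Decompose $\{p\neq2\}$ as a disjoint union of finite measure spaces
  $X_i$.
  The functions $T\chi_{X_i}$ are disjoint, so we may choose $\epsilon$
  making all of them non-negative.
  For $A\subseteq X_i$ the functions $T\chi_A$ and
  $T\chi_{X_i\smallsetminus A}$ are disjoint, whence
  $\epsilon T\chi_A\geq0$.
  Thus $\epsilon T$ is positive and preserves disjointness on
  $N^\circ$, which proves (ii).

  By \cite[Lemma~1.9]{BY}, after a density change any isometric lattice
  embedding sends characteristic functions to characteristic functions.
  Together with $m_{T\chi_A}=m_{\chi_A}$ this gives (iii).
  For (iv) we may assume by (i) that $f,g\in N^\circ$.
  Then $Q(f,g)=\lim_n(f^+\wedge ng^+-f^-\wedge ng^-)$ in norm, so $Q$
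  commutes with $\epsilon T$.
  It also commutes with multiplication by $\epsilon$.
\end{proof}

\subsection{Pairs of complementary bands}

The next lemma is a variant of \cite[Lemma~1.8]{BY} in which $T$ has to
respect only one decomposition.

\begin{lem}
  \label{lem:Split}
  Let $T$ be an embedding and let $N=B_1\oplus B_2$ be a decomposition
  into non-zero bands.
  If $Tf$ and $Tg$ are disjoint for all $f\in B_1$ and $g\in B_2$, then
  $T$ preserves the modular functional.
\end{lem}
\begin{proof}
  For such $f$ and $g$, if $\Theta(f)+\Theta(g)=1$ then
  $\Phi(f)+\Phi(g)=1$.
  Hence there are functions $h_j\colon[0,1]\to[0,1]$ such that
  $\Phi=h_j\circ\Theta$ on the unit ball of $B_j$, and
  \[
    h_1(u)+h_2(1-u)=1.
  \]
  They are continuous, as one sees along a ray.

  Let $s$ be an essential value of $p$ on the support of $B_1$.
  Choose unit vectors $f_n\in B_1$ supported in $\{|p-s|<1/n\}$, such
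  that the probability measures $m_{Tf_n}$ converge weakly to some $m$.
  Letting $n\to\infty$ in $h_1(\Theta(xf_n))=\Phi(xf_n)$ gives
  $h_1(u)=\int u^{v/s}\,dm(v)$.
  The function $h_2$ has a similar form, and in particular it is
  Lipschitz near $1$.
  Therefore $h_1(u)=h_2(1)-h_2(1-u)=O(u)$ as $u\to0$.
  This forces $m$ to be carried by $[s,r]$, so $h_1$ is convex.
  By symmetry $h_2$ is convex too.
  The displayed identity now shows that both are affine, so
  $h_1(u)=h_2(u)=u$ and $\Phi=\Theta$ on the unit ball.
\end{proof}

For exponents above $2$ we use a second derivative test, in the spirit
of \cite{Kol,Ray}.

\begin{prp}
  \label{prp:Above}
  Let $T$ be an embedding, with $p>2$ on a set of positive measure.
  Assume that $\dim N\geq3$, or that $\dim N=2$ and $q>1$ a.e.
  Then $T$ preserves the modular functional.
\end{prp}
\begin{proof}
  Choose a decomposition $N=B_1\oplus B_2$ into non-zero bands, with
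  $B_1$ supported in $\{p>2\}$, and with $\dim B_2\geq2$ if
  $\dim N\geq3$.
  Fix $g\in B_1$.
  For a unit vector $f\in B_2$ put
  \[
    D(f,x)=|Tf+xTg|^q+|Tf-xTg|^q-2|Tf|^q\geq0.
  \]
  We have $\Theta(f\pm xg)=1+\Theta(xg)$ and $\Theta(xg)=o(x^2)$ as
  $x\to0$.
  By \eqref{eq:Compare}, $\int D(f,x)\,d\nu=o(x^2)$ uniformly in $f$.
  Where $Tf\neq0$ we have $D(f,x)/x^2\to q(q-1)|Tf|^{q-2}(Tg)^2$.
  So Fatou's lemma gives $Tf\cdot Tg=0$ a.e.\ on $\{q>1\}$.

  If $\dim B_2\geq2$, fix independent $f_1,f_2\in B_2$ and let
  $f_\alpha$ be the normalisation of $f_1\cos\alpha+f_2\sin\alpha$.
  At a point $y$ with $q(y)=1$ we have
  $D(f_\alpha,x)=2(|xTg|-|Tf_\alpha|)^+$, and
  $|Tf_\alpha(y)|\leq C(y)|\sin(\alpha-\alpha_y)|$ for suitable $C(y)$
  and $\alpha_y$.
  If also $Tg(y)\neq0$, it follows that
  \[
    \liminf_{x\to0}\,x^{-2}\int_0^{2\pi}D(f_\alpha,x)(y)\,d\alpha>0.
  \]
  By Fubini and Fatou, $Tg=0$ a.e.\ on $\{q=1\}$.
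  In either case Lemma~\ref{lem:Split} applies.
\end{proof}

\begin{prp}
  \label{prp:Onto}
  If $\dim N\geq2$, every surjective embedding preserves the modular
  functional.
\end{prp}
\begin{proof}
  Suppose first that $p<2$ on a set of positive measure.
  Write $N=B_1\oplus B_2$ with non-zero bands and $B_1$ supported in
  $\{p<2\}$.
  We claim that $TB_2$ is an ideal.
  Let $f\in B_2$ be a unit vector, let $|Tg|\leq|Tf|$, and write
  $g=g_1+g_2$ with $g_j\in B_j$.
  The function $(x,\lambda)\mapsto\Theta'((Tf+xTg)/\lambda)$ is smooth
  near $(0,1)$, with non-zero derivative in $\lambda$.
  So $\|f+xg\|$ is smooth near $x=0$, and
  \[
    \|f+xg\|+\|f-xg\|-2=O(x^2).
  \]
  On the other hand, put $\lambda=\|f+xg_2\|$.
  Then $\Theta((f+xg)/\lambda)=1+\Theta(xg_1/\lambda)$, so for small
  $x$ and some constant $c>0$,
  \[
    \|f+xg\|\geq\lambda\bigl(1+\Theta(xg_1/\lambda)\bigr)^{1/r}
    \geq\|f+xg_2\|+c\,\Theta(xg_1).
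  \]
  Since $\|f+xg_2\|+\|f-xg_2\|\geq2$, we obtain $\Theta(xg_1)=O(x^2)$.
  As $p<2$ on the support of $g_1$, this forces $g_1=0$ and proves the
  claim.

  Thus $TB_2$ is a band.
  Let $J$ and $J'$ be the isometries of $N$ and $N'$ which fix $B_2$
  and $TB_2$ respectively, and act as $-1$ on the complementary bands.
  The isometry $S=TJT^{-1}J'$ is the identity both on $TB_2$ and modulo
  $TB_2$.
  Hence $S^n=I+n(S-I)$ for all $n$, so $S=I$.
  Consequently $TB_1$ is the band complementary to $TB_2$, and
  Lemma~\ref{lem:Split} applies.

  If $q<2$ on a set of positive measure, argue with $T^{-1}$.
  Otherwise $p,q\geq2$.
  Then either Proposition~\ref{prp:Above} applies to $T$ or to
  $T^{-1}$, or else $p$ and $q$ are identically $2$ and there is
  nothing to prove.
\end{proof}

\subsection{Limit exponents at most two}

We first realise limit exponents exactly.

\begin{lem}
  \label{lem:Extend}
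  Let $T\colon N\to N'$ be an embedding and let $s\in\Lambda(N)$.
  Then $T$ extends to an embedding of $N\oplus\ell_s$ in an ultrapower
  $N''$ of $N'$.
  If $s>1$, the image of $\ell_s$ lies in $N''[\Lambda(N')]$.
  If $t\in\Lambda(N)$ and $t\neq s$, then $T$ extends likewise to
  $N\oplus\ell_s\oplus\ell_t$.
\end{lem}
\begin{proof}
  There are disjoint unit vectors $u_k\in N$ supported in
  $\{|p-s|<1/k\}$.
  They are chosen inductively, keeping $s$ a limit exponent of the
  unused part of $X$.
  This is possible since, of any two disjoint subsets of that part, at
  least one can be removed without losing this property.

  For $f\in N$, the restriction of $f$ to the support of $u_k$ tends to
  zero in norm.
  So for finitely supported $x=(x_i)$,
  \[
    \lim_n\Theta\Bigl(f+\sum_ix_iu_{n+i}\Bigr)
    =\Theta(f)+\sum_i|x_i|^s.
  \]
  Therefore $(f,x)\mapsto[T(f+\sum_ix_iu_{n+i})]_n$ defines the
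  required embedding in a non-principal ultrapower of $N'$.
  With two exponents, use two such sequences with disjoint supports.

  If $s>1$ then $(u_k)$ is weakly null, because a tail of it satisfies
  an upper $\ell_{s'}$ estimate with $s'>1$.
  For compact $C$ disjoint from $\Lambda(N')$ the operator $P_CT$ has
  finite rank, so $m_{Tu_k}(C)\to0$.
  Thus every weak limit of $m_{Tu_k}$ is carried by $\Lambda(N')$.
\end{proof}

For the rest of this subsection, $T$ is an embedding of $N\oplus\ell_s$
or of $N\oplus\ell_s\oplus\ell_t$ in $L_{q(\cdot)}(Y,\fC,\nu)$, where
$1\leq s<2$ and $s<t\leq2$.
The unit vector bases of $\ell_s$ and $\ell_t$ are $(e_i)$ and
$(e_i')$.
We fix $f\in N$ with $\Theta(f)<1$, and our goal is $\Phi(f)=\Theta(f)$.
Only countably many vectors are involved, so we may take $\nu$ to be
$\sigma$-finite.

Split $\Phi=\Phi_-+\Phi_+$ by integrating over $\{q<2\}$ and over
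$\{q\geq2\}$.
As in \cite{BDK}, we treat $\Phi_-$ by means of the formula
\[
  |x|^v=c_v\int_0^\infty(1-\cos\xi x)\,\xi^{-1-v}\,d\xi
  \qquad(0<v<2),
\]
where $c_v>0$.
On $\{q<2\}\times(0,\infty)$ let
$d\rho=c_{q(y)}\xi^{-1-q(y)}\,d\nu(y)\,d\xi$, and put
$\hat w(y,\xi)=\xi\,Tw(y)$.
Then $\Phi_-(\lambda w)=\int(1-\cos\hat w)\lambda^q\,d\rho$ for
$\lambda>0$.

We test $T$ on random vectors.
Given $a\geq0$ and $n\geq1$, let $Z_1,\ldots,Z_{n^2}$ be independent,
each the sum of a Poisson number, with mean $a/n$, of independent
random signs.
Define
\[
  U_n(a)=n^{-1/s}\sum_{i\leq n^2}Z_ie_i,\qquad
  \sigma_n=\frac1n\sum_{i\leq n^2}\bigl(1-\cos(n^{-1/s}\hat e_i)\bigr).
\]
If $t<2$, define $V_n(b)$ and $\tau_n$ in the same way from $t$ and
$(e_i')$.
If $t=2$, take independent standard Gaussians $G_i$ and put
\[
  V_n(b)=\sqrt{b/n}\,\sum_{i\leq n}G_ie_i',\qquad
  \tau_n=\frac1{2n}\sum_{i\leq n}(\hat e_i')^2.
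\]
We take $V_n$ independent of $U_n$, and set $b=0$ when $\ell_t$ is
absent.
Since $\bE\,e^{ixZ_1}=\exp(-\frac an(1-\cos x))$, Fubini's theorem gives
\begin{align}
  \label{eq:UV}
  \bE\,\Phi_-\bigl(\lambda U_n(a)+\lambda V_n(b)\bigr)
  &=\int(1-e^{-a\sigma_n-b\tau_n})\lambda^q\,d\rho,\\
  \label{eq:fU}
  \bE\,\Phi_-\bigl(f+U_n(a)\bigr)
  &=\int(1-e^{-a\sigma_n}\cos\hat f)\,d\rho.
\end{align}

\begin{lem}
  \label{lem:Random}
  Let $g\in\{0,f\}$, $\lambda>0$ and $a,b\geq0$.
  Put $W_n=g+\lambda U_n(a)+\lambda V_n(b)$ and
  $c=\Theta(g)+\lambda^sa+\lambda^tb$.
  \begin{enumerate}
  \item $\limsup\bE\,\Phi(W_n)\leq\max\{c^r,c^{1/r}\}$, and if $c=1$
    then $\bE\,\Phi(W_n)\to1$.
  \item If $s<\gamma\leq2$ then
    $\bE\int_{\{q\geq\gamma\}}|TU_n(a)|^q\,d\nu\to0$.
  \item $\bE\,\Phi_+(W_n)-\bE\,\Phi_+(g+\lambda V_n(b))\to0$.
    If $t<2$ then $\bE\,\Phi_+(W_n)\to\Phi_+(g)$.
  \end{enumerate}
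\end{lem}
\begin{proof}
  For each $\gamma>0$ we have $\bE|Z_1|^\gamma=a/n+O(n^{-2})$.
  So the mean of $\frac1n\sum_i|Z_i|^\gamma$ tends to $a$, and its
  $j$th cumulant is $O(n^{1-j})$ for $j\geq2$.
  Hence this variable tends to $a$ in $L_k$ for every finite $k$.
  Likewise $\frac1n\sum_iG_i^2\to1$.
  Thus $\Theta(W_n)\to c$ in every $L_k$, and (i) follows from
  \eqref{eq:Compare}.

  For (ii), condition on the numbers $x_i=n^{-1/s}|Z_i|$, which leaves
  independent random signs $\epsilon_i$.
  Put $\delta=\sum_ix_i^\gamma$.
  At a point where $q\geq\gamma$, the inequalities of Khintchine and
  Jensen give, for $\delta>0$,
  \[
    \bE_\epsilon\Bigl|\sum_i\epsilon_ix_iTe_i\Bigr|^q
    \leq C_r\Bigl(\sum_ix_i^\gamma|Te_i|^\gamma\Bigr)^{q/\gamma}
    \leq C_r(\delta+\delta^r)\sum_i\frac{x_i^\gamma}\delta|Te_i|^q.
  \]
  Since $\Phi(e_i)=1$, the expectation in (ii) is at most
  $C_r\bE(\delta+\delta^r)$.
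  This tends to zero, because
  $\delta=n^{1-\gamma/s}\cdot\frac1n\sum_i|Z_i|^\gamma$.

  In particular $\chi_{\{q\geq2\}}TU_n(a)$ tends to zero in
  probability, for the norm.
  The same holds for $V_n(b)$ if $t<2$.
  The norms of all our random vectors have bounded moments of every
  order, so (iii) follows from uniform continuity on bounded sets and
  uniform integrability.
\end{proof}

Everything now depends on the following condition:
\begin{equation}
  \label{eq:Null}
  \text{along some subsequence, }\
  \rho\{\sigma_n\geq\delta\}\to0\ \text{ for every }\delta>0.
\end{equation}

\begin{lem}
  \label{lem:Conclude}
  If \eqref{eq:Null} holds then $\Phi(f)=\Theta(f)$.
\end{lem}
\begin{proof}
  Work along the subsequence, and let $a=1-\Theta(f)$.
  By \eqref{eq:UV} and Lemma~\ref{lem:Random},
  $\int(1-e^{-\sigma_n})\,d\rho\to1$.
  The ratio $(1-e^{-ax})/(1-e^{-x})$ tends to $a$ as $x\to0$, so
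  \eqref{eq:Null} yields $\int(1-e^{-a\sigma_n})\,d\rho\to a$.
  By \eqref{eq:fU} and Lemma~\ref{lem:Random},
  \[
    1=\Phi_+(f)+\lim\left(\int(1-e^{-a\sigma_n})\,d\rho
      +\int(1-\cos\hat f)e^{-a\sigma_n}\,d\rho\right).
  \]
  The last integral tends to $\Phi_-(f)$ by dominated convergence in
  measure.
  Hence $1=\Phi(f)+a$.
\end{proof}

\begin{lem}
  \label{lem:One}
  If every $Te_i$ is supported in $\{q\geq s\}$ then \eqref{eq:Null}
  holds.
\end{lem}
\begin{proof}
  Let $a>0$ and $\lambda=a^{-1/s}$, so that
  $\bE\int\lambda^q|TU_n(a)|^q\,d\nu\to1$.
  By the hypothesis and Lemma~\ref{lem:Random}(ii), only the set
  $\{s\leq q<\gamma\}$ contributes in the limit, for any
  $\gamma\in(s,2]$.
  Therefore $\lambda^s\,\bE\,\Phi_-(U_n(a))\to1$, that is,
  $\int(1-e^{-a\sigma_n})\,d\rho\to a$.
  Taking $a=1$ and $a=2$,
  \[
    \int(1-e^{-\sigma_n})^2\,d\rho
    =2\int(1-e^{-\sigma_n})\,d\rho-\int(1-e^{-2\sigma_n})\,d\rho
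    \longrightarrow0.\qedhere
  \]
\end{proof}

The case of two exponents is the heart of the matter.
We shall show that $\lambda^{-s}\sigma_n\leq\lambda^{-t}\tau_n$
asymptotically in measure for every $\lambda\geq1$, and then let
$\lambda$ grow.
When $t=2$, Gaussian vectors in $\{q>2\}$ are not negligible, and we
deal with them by Landau's theorem.

\begin{fct}[{\cite[Chapter~II, Theorem~5b]{Wid}}]
  \label{fct:Landau}
  Let $\kappa$ be a finite positive measure on $[0,\infty)$.
  If $w_0=\sup\{w\in\bR\colon\int e^{wz}\,d\kappa(z)<\infty\}$ is
  finite, then $w\mapsto\int e^{wz}\,d\kappa(z)$ has no holomorphic
  extension to a neighbourhood of $w_0$.
\end{fct}

\begin{lem}
  \label{lem:Two}
  If $T$ is defined on $N\oplus\ell_s\oplus\ell_t$ then \eqref{eq:Null}
  holds.
\end{lem}
\begin{proof}
  If $t=2$ then
  $\bE\,\Phi_+(V_n(\beta))=\int\beta^{v/2}\,dm_n(v)$, where the $m_n$
  are positive measures on $[2,r]$ of bounded mass.
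  Pass to a subsequence along which $m_n\to m$ weakly, and put
  $R(\beta)=\int\beta^{v/2}\,dm(v)$.
  If $t<2$ put $R=0$.

  Fix $\lambda\geq1$, and let $x_n=\lambda^{-s}\sigma_n$ and
  $z_n=\lambda^{-t}\tau_n-\lambda^{-s}\sigma_n$.
  For $\beta\in[0,1]$ apply \eqref{eq:UV} and Lemma~\ref{lem:Random}
  with $g=0$, $a=\lambda^{-s}(1-\beta)$ and $b=\lambda^{-t}\beta$.
  When $t=2$ we have $\lambda V_n(b)=V_n(\beta)$, so in both cases
  \begin{equation}
    \label{eq:Line}
    \int(1-e^{-x_n-\beta z_n})\lambda^q\,d\rho
    \longrightarrow1-R(\beta).
  \end{equation}
  Let $\kappa_n$ be the image under $z_n$ of the positive measure
  \begin{equation}
    \label{eq:Density}
    e^{-x_n-z_n/2}\bigl(2\cosh(z_n/4)-2\bigr)\lambda^q\,d\rho.
  \end{equation}
  Take the second difference of \eqref{eq:Line} at $\beta=\frac12+w$
  with step $\frac14$.
  For $|w|<\frac14$ we get
  \[
    \int e^{-wz}\,d\kappa_n(z)\longrightarrow
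    L(w):=R(\tfrac14+w)+R(\tfrac34+w)-2R(\tfrac12+w).
  \]
  The measures $\kappa_n$ therefore have bounded mass and are tight,
  and every weak limit point $\kappa$ satisfies
  $\int e^{-wz}\,d\kappa=L(w)$ for $|w|<\frac14$.
  For $0<w<\frac14$ this reads
  \[
    \int_{(-\infty,0)}e^{w|z|}\,d\kappa(z)
    =L(w)-\int_{[0,\infty)}e^{-wz}\,d\kappa(z).
  \]
  The right hand side is holomorphic on $\operatorname{Re}w>0$.
  By Fact~\ref{fct:Landau}, the left hand side converges for all
  $w>0$, and the equality persists there.
  But the right hand side is $O(w^{r/2})$ as $w\to+\infty$, so
  $\kappa((-\infty,0))=0$.
  We have proved that, for every $\lambda\geq1$,
  \begin{equation}
    \label{eq:Negative}
    \kappa_n((-\infty,-\eta])\to0\qquad\text{for all }\eta>0.
  \end{equation}

  Now let $\delta>0$ and $M\geq2$.
  Since $s<t$, we can choose $\lambda\geq1$ with
  $\lambda^{s-t}M\leq\delta/2$.
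  Put $\eta=\lambda^{-s}\delta/2$.
  On the set $E_n=\{\sigma_n\geq\delta,\ \sigma_n+\tau_n\leq M\}$ we
  have $z_n\leq-\eta$, and the density in \eqref{eq:Density} is at
  least $e^{-M/2}(2\cosh(\eta/4)-2)$.
  So \eqref{eq:Negative} gives $\rho(E_n)\to0$.
  Finally, by \eqref{eq:UV},
  \[
    (1-e^{-1})\,\rho\{\sigma_n+\tau_n>M\}
    \leq\bE\,\Phi\bigl(U_n(1/M)+V_n(1/M)\bigr),
  \]
  and the upper limit of the right hand side is at most $(2/M)^{1/r}$
  by Lemma~\ref{lem:Random}(i).
  Letting $M\to\infty$ proves \eqref{eq:Null}.
\end{proof}

\subsection{Embeddings of Nakano Banach spaces}

We can now prove the main theorem.

\begin{thm}
  \label{thm:Main}
  Let $T\colon N\to N'$ be a linear isometric embedding of Nakano
  spaces, $\dim N\geq2$.
  Then $T$ preserves the modular functional, and so has the form given
  in Proposition~\ref{prp:Form}, in each of the following cases:
  \begin{enumerate}
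  \item $\dim N=\infty$, unless $\Lambda(N)=\{s\}$ and there is
    $t\in\Lambda(N')$ with $t<s\leq2$ or $t\neq s=2$;
  \item $\dim N\geq3$ and $p>2$ on a set of positive measure;
  \item $T$ is onto.
  \end{enumerate}
\end{thm}
\begin{proof}
  Items (ii) and (iii) follow from Propositions \ref{prp:Above}
  and~\ref{prp:Onto}.
  In (i) we may therefore assume $p\leq2$, so that
  $\varnothing\neq\Lambda(N)\subseteq[1,2]$.
  Let $f\in N$ with $\Theta(f)<1$, and extend $T$ by
  Lemma~\ref{lem:Extend}.

  If $\Lambda(N)$ contains two points $s<t$, then $\Phi(f)=\Theta(f)$
  by Lemmas \ref{lem:Two} and~\ref{lem:Conclude}.

  If $\Lambda(N)=\{s\}$ with $s<2$, then
  $\Lambda(N')\subseteq[s,r]$ by hypothesis.
  So the image of $\ell_s$ is supported where the exponent is at least
  $s$ (trivially so if $s=1$), and Lemmas \ref{lem:One}
  and~\ref{lem:Conclude} apply.

  If $\Lambda(N)=\{2\}$, then $\Lambda(N')=\{2\}$, and $(Te_i)$ is an
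  orthonormal sequence in $N''[2]$.
  With $a=1-\Theta(f)$,
  \[
    1=\Phi(f+\sqrt a\,e_i)
    =\Phi(f)+a+2\sqrt a\,\langle P_{\{2\}}Tf,Te_i\rangle.
  \]
  The inner product tends to zero as $i\to\infty$, so again
  $\Phi(f)=\Theta(f)$.
\end{proof}

\begin{exm}
  \label{exm:Sharp}
  If $t<s\leq2$ or $t\neq s=2$, then every $L_s$ space embeds in an
  $L_t$ space by means of stable random variables \cite{BDK}, and
  $\|f\|^s\neq\|f\|^t$ in general.
  So every exception in (i) occurs.

  It can occur with a non-constant exponent.
  On $\bR\oplus\ell_2$ take $\Theta(x,h)=|x|+\|h\|_2^2$.
  Solving a quadratic equation gives
  \[
    \|(x,h)\|=\tfrac12|x|+\sqrt{\tfrac14x^2+\|h\|_2^2}.
  \]
  This is the sum of two Hilbertian seminorms, so the space embeds in
  $L_1$, and no such embedding preserves $\Theta$.

  Finally, (ii) fails in dimension two, since every two-dimensional
  real normed space embeds in $L_1$.
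\end{exm}

\begin{cor}
  \label{cor:Atomless}
  Let $N\neq0$ be atomless.
  All embeddings of $N$ in Nakano spaces preserve the modular
  functional if and only if $p$ is not a.e.\ equal to a constant in
  $(1,2]$.
  If $p$ is not a.e.\ constant, then $N$ embeds isometrically in no
  space $L_t$ with $1\leq t<\infty$.
\end{cor}
\begin{proof}
  Here $\Lambda(N)$ is the essential range of $p$, so the first
  assertion follows from Theorem~\ref{thm:Main}(i) and
  Example~\ref{exm:Sharp}.
  For the second, take $r\geq t$ and use $m_{Tf}=m_f$.
\end{proof}

\begin{cor}
  \label{cor:Self}
  If $\Lambda(N)=\Lambda(N')\neq\varnothing$, every embedding
  $N\to N'$ preserves the modular functional.
  So does every embedding of any Nakano space in itself or in one of
  its ultrapowers.
\end{cor}
\begin{proof}
  Use Theorem~\ref{thm:Main}(i) and \eqref{eq:LambdaUltra}.
  In finite dimension the embeddings in the second assertion are onto,
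  and in dimension one they are $\pm I$.
\end{proof}

\begin{rmk}
  Gipson \cite{Gip} works over the complex field.
  In case (i) of Theorem~\ref{thm:Main} the modular functional is
  preserved there too.
  Indeed, each $f$ lies in a real Nakano subspace
  $\{e^{i\varphi}g\colon g\text{ real}\}$, for a measurable phase
  $\varphi$.
  For suitable constants $d_v$, the real linear map
  $Jh(y,\alpha)=d_{q(y)}\operatorname{Re}(e^{i\alpha}h(y))$ sends $N'$
  into a real Nakano space over $Y\times[0,2\pi]$ and preserves the
  modular functional.
  Our proof used $\Lambda(N')$ only to know that $P_CT$ has finite rank
  for compact $C$ disjoint from it.
  This remains true of $P_CJT$, so the proof applies to the restriction
  of $JT$ to each such subspace.
\end{rmk}

\section{Nakano spaces in continuous logic}
\label{sec:Setting}

We follow \cite[Section~2]{BY} and identify a Banach space with its
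unit ball.
The Banach space language is $\cL_{Bs}=\{0,-,\frac{x+y}2,\|\cdot\|\}$,
and its embeddings are the restrictions of linear isometric maps.
The language $\cL_{Bl}^\Theta$ has in addition symbols for the absolute
value and for $\Theta$.

Let $K\subseteq[1,r]$ be compact and non-empty.
We write $\cN_K^\Theta$ and $\cN_{\subseteq K}^\Theta$ for the classes
of $\cL_{Bl}^\Theta$-structures isomorphic to a non-zero Nakano space
whose exponent has essential range equal to $K$, respectively contained
in $K$.
The prefix $2$ restricts to dimension at least two, and the prefix
$\cA$ to atomless spaces.
The classes of $\cL_{Bs}$-reducts of $\cN_K^\Theta$ and
$\cN_{\subseteq K}^\Theta$ are denoted by $\cB_K$ and
$\cB_{\subseteq K}$.

\begin{fct}[{\cite{Poi}; see \cite[Facts 2.5 and 2.7]{BY}}]
  \label{fct:Poitevin}
  The classes $\cN_K^\Theta$ and $\cN_{\subseteq K}^\Theta$ are
  elementary, with or without the prefixes.
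  The theory of $\cA\cN_K^\Theta$ is complete and eliminates
  quantifiers.
\end{fct}

We need some general results as well.
The first four are in \cite{BBHU}, and the last is
\cite[Theorem~A.4]{BY}.

\begin{fct}
  \label{fct:Logic}
  \begin{enumerate}
  \item Two tuples, possibly empty, have the same type if and only if
    some isomorphism between ultrapowers of the ambient structures
    sends one to the other.
  \item A class is elementary if and only if it is closed under
    isomorphisms, ultraproducts and ultraroots.
  \item Every structure has an elementary extension all of whose
    reducts are as saturated and strongly homogeneous as we wish.
    In such a reduct, an element fixed by all automorphisms over a
    finite set $A$ is definable over $A$, and so lies in every
    elementary substructure containing $A$.
  \item A theory eliminates quantifiers if and only if each complete
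    type is determined by its quantifier-free part.
  \item A definable predicate which is preserved by all embeddings
    between models of a theory is both $\inf$-definable and
    $\sup$-definable modulo that theory.
  \end{enumerate}
\end{fct}

\section{Axiomatisability and definability}
\label{sec:Def}

\subsection{Elementary subspaces}

Following Lacey and Raynaud \cite{Ray}, we recognise an ultraroot as a
sublattice up to a change of sign.
The difference is that we first cut off the band $N[2]$, which is
possible because the projections $P_C$ are isometric invariants.

\begin{lem}
  \label{lem:Sub}
  Let $\dim N\geq2$ and let $E$ be an elementary
  $\cL_{Bs}$-substructure of $N$.
  Then there are a Nakano space $N_1$ and an embedding $N_1\to N$ with
  range $E$ which preserves the modular functional.
\end{lem}
\begin{proof}
  Let $\tilde N$ be an $\cL_{Bl}^\Theta$-elementary extension of $N$ as
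  in Fact~\ref{fct:Logic}(iii).
  It is a Nakano space.
  By Propositions \ref{prp:Onto} and~\ref{prp:Form}, the operations
  $P_C$ and $Q$ commute with the inclusion $N\subseteq\tilde N$ and
  with all $\cL_{Bs}$-automorphisms of $\tilde N$.
  By Fact~\ref{fct:Logic}(iii), $E$ is closed under them.

  In particular $E=(E\cap N[2])\oplus E^\circ$, where
  $E^\circ=E\cap N^\circ$.
  The first summand is a Hilbert space, hence some $\ell_2(I)$.
  Let $(f_i)$ be a maximal disjoint family of non-zero members of
  $E^\circ$, with supports $S_i$, and let
  \[
    \fB_i=\{A\in\fB\colon A\subseteq S_i,\ f_i\chi_A\in E\}.
  \]
  This is a $\sigma$-algebra on $S_i$, because $E$ is a closed subspace
  and $Q(f_i\chi_A,f_i\chi_{A'})=f_i\chi_{A\cap A'}$.
  The exponent is $\fB_i$-measurable on $S_i$, since $P_Cf_i\in E$.
  So is $g/f_i$ for each $g\in E^\circ$, since
  $Q(f_i,g-cf_i)=f_i\chi_{\{g/f_i>c\}}$.

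  Multiplication by $f_i$ maps $L_{p(\cdot)}(S_i,\fB_i,|f_i|^p\mu)$
  into $E^\circ$ and preserves the modular functional.
  Its range contains $g\chi_{S_i}$ for every $g\in E^\circ$.
  Only countably many of these restrictions of $g$ are non-zero, and by
  maximality their sum is $g$.
  We may thus take for $N_1$ the direct sum of these spaces and of
  $\ell_2(I)$.
\end{proof}

\begin{thm}
  \label{thm:Elementary}
  The classes $\cB_K$ and $\cB_{\subseteq K}$ are elementary.
\end{thm}
\begin{proof}
  They are closed under ultraproducts by Fact~\ref{fct:Poitevin}.
  Suppose that $E^\cU$ is isometric to a Nakano space $N$.
  If $\dim N=1$ then $E$ is isometric to $N$.
  Otherwise, by Lemma~\ref{lem:Sub}, $E$ is isometric to a Nakano space
  $N_1$.
  Now $N_1^\cU$ has the same essential range as $N_1$ and is isometric
  to $N$.
  By Proposition~\ref{prp:Onto} this isometry preserves the measures
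  $m_f$, so $N_1$ and $N$ have the same essential range.
  Thus both classes are closed under ultraroots.
\end{proof}

\subsection{The modular functional}

The passage from rigidity to definability is the Beth argument of
\cite[Theorem~3.1]{BY}.

\begin{thm}
  \label{thm:Definable}
  There is an $\cL_{Bs}$-definable predicate which coincides with
  $\Theta$ in every member of $2\cN^\Theta_{\subseteq[1,r]}$.
  In the complete $\cL_{Bs}$-theory of any Nakano space, $\Theta$ is
  both $\inf$-definable and $\sup$-definable.
\end{thm}
\begin{proof}
  Suppose that $f\in N$ and $g\in N'$ have the same $\cL_{Bs}$-type,
  both spaces having dimension at least two.
  By Fact~\ref{fct:Logic}(i) and Proposition~\ref{prp:Onto},
  $\Theta(f)=\Theta'(g)$.
  So $\Theta$, as a continuous function on the space of $1$-types of
  $2\cN^\Theta_{\subseteq[1,r]}$, factors through the restriction map
  to $\cL_{Bs}$-types.
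  These spaces are compact Hausdorff, so the factor is continuous on a
  closed set of $\cL_{Bs}$-types.
  By Tietze's theorem it extends to the required predicate.

  The second assertion is trivial in dimension one, where $\Theta$ is a
  power of the norm.
  Otherwise, by Theorem~\ref{thm:Elementary}, all models of the
  complete theory are Nakano spaces.
  If they are finite-dimensional, all embeddings between them are onto.
  If not, they all have the same limit exponents, by
  Fact~\ref{fct:Logic}(i), \eqref{eq:LambdaUltra} and
  Proposition~\ref{prp:Onto}.
  In both cases embeddings between models preserve $\Theta$, by
  Proposition~\ref{prp:Onto} or Corollary~\ref{cor:Self}, and
  Fact~\ref{fct:Logic}(v) applies.
\end{proof}

In contrast with the lattice case, one cannot have both kinds of
definition uniformly over all spaces of dimension at least two, because
$\ell_2$ embeds in $L_1$.

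\subsection{Atomless spaces}

Let $\mathsf{T}_K$ and $\mathsf{T}_K^\Theta$ be the theories of
$\cA\cN_K^\Theta$ in the languages $\cL_{Bs}$ and
$\cL_{Bs}\cup\{\Theta\}$.
Both are complete by Fact~\ref{fct:Poitevin}.

\begin{thm}
  \label{thm:MC}
  For every $K$, the theory $\mathsf{T}_K$ is model complete.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:Logic}(i), each model has an ultrapower isometric to
  a member of $\cA\cN_K^\Theta$, and this class is closed under
  ultrapowers.
  An embedding is elementary if one of its iterated ultrapowers is.
  So it suffices to treat an embedding $T\colon N\to N'$ between
  members of $\cA\cN_K^\Theta$.
  Since $\Lambda(N)=\Lambda(N')=K$, it preserves the modular functional
  by Corollary~\ref{cor:Self}.

  Let $H$ be the orthogonal complement of $T(N[2])$ in $N'[2]$.
  If $N'[2]\neq0$ then it is infinite-dimensional, and replacing $N'$
  by an ultrapower we may assume that $H$ is infinite-dimensional as
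  well.
  Thus $H$ is zero or isometric to an atomless $L_2$ space, and
  $N''=(N')^\circ\oplus N[2]\oplus H$ belongs to $\cA\cN_K^\Theta$.
  Define a surjective isometry $J\colon N'\to N''$ as multiplication by
  the sign $\epsilon$ of Proposition~\ref{prp:Form} on $(N')^\circ$,
  as $T^{-1}$ on $T(N[2])$, and as the identity on $H$.
  Then $JT$ is an $\cL_{Bl}^\Theta$-embedding, and is elementary by
  Fact~\ref{fct:Poitevin}.
  Hence $T$ is $\cL_{Bs}$-elementary.
\end{proof}

\begin{rmk}
  A model of $\mathsf{T}_K$ need not be isometric to an atomless Nakano
  space.
  Let $2$ be an accumulation point of $K$, take $N\in\cA\cN_K^\Theta$
  with $N[2]=0$, and add one atom of exponent $2$.
  The resulting space $E$ has $\dim E[2]=1$, which is an isometric
  invariant.
  Yet $E^\cU$ and $N^\cU$ are isometric for a non-principal $\cU$ on
  the integers, since $N^\cU[2]$ is infinite-dimensional.
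\end{rmk}

For a constant exponent, the next theorem is the model theoretic form
of the known homogeneity of $L_p$ for $p\neq4,6,8,\ldots$; see
\cite{Lus,FLMT}.
Like that result, it rests on the uniqueness theorem of Plotkin and
Rudin, which we use in the following form.
Fix a Borel subset $S$ of the unit sphere of $\bR^n$ containing exactly
one point of each antipodal pair.

\begin{fct}[see \cite{Rud,Ney}]
  \label{fct:Unique}
  If $s>0$ is not an even integer, a finite measure $M$ on $S$ is
  determined by the integrals $\int|\langle a,u\rangle|^s\,dM(u)$,
  $a\in\bR^n$.
\end{fct}

\begin{thm}
  \label{thm:QE}
  The theory $\mathsf{T}_K^\Theta$ eliminates quantifiers if and only
  if $K$ contains no even integer greater than $2$.
\end{thm}
\begin{proof}
  All types are realised in members of $\cA\cN_K^\Theta$.
  Let $\bar f$ be an $n$-tuple in such a space $N$, and put
  $|\bar f|=(\sum f_i^2)^{1/2}$.
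  On the support of $|\bar f|$ write $\bar f=\pm|\bar f|\,u$ with
  $u(x)\in S$.
  Let $M_{\bar f}$ be the image of $|\bar f|^p\mu$ under the map
  $(p,u)$, a finite measure on $K\times S$.
  For $a\in\bR^n$ and Borel $C$,
  \begin{equation}
    \label{eq:Moments}
    m_{\langle a,\bar f\rangle}(C)
    =\int_{C\times S}|\langle a,u\rangle|^s\,dM_{\bar f}(s,u).
  \end{equation}
  The quantifier-free type of $\bar f$ determines
  $\Theta(\langle a,\bar f\rangle)$ for small $a$, and hence all the
  quantities \eqref{eq:Moments}.

  Assume that $K$ avoids $4,6,8,\ldots$, and let $\bar f\in N$ and
  $\bar g\in N'$ have the same quantifier-free type.
  Disintegrate $M_{\bar f}$ and $M_{\bar g}$ over a common measure on
  $K$.
  By \eqref{eq:Moments}, for almost every $s$ the two fibre measures
  give the same integral to $|\langle a,u\rangle|^s$ for all rational
  $a$, hence for all $a$.
  By Fact~\ref{fct:Unique}, $M_{\bar f}=M_{\bar g}$ outside
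  $\{2\}\times S$.
  By \eqref{eq:Moments} with $C=\{2\}$, the tuples $P_{\{2\}}\bar f$
  and $P_{\{2\}}\bar g$ have the same Gram matrix.

  We may modify $N$ and $N'$ by changes of sign and of density, and by
  orthogonal transformations of $N[2]$ and $N'[2]$, since none of these
  affects $\cL_{Bs}\cup\{\Theta\}$-types.
  In this way we arrange two things.
  Away from the exponent $2$, each tuple takes its non-zero values in
  $S$, and these values together with the exponent are distributed
  according to the common measure just found.
  At the exponent $2$, the two tuples are the same linear combinations
  of characteristic functions of disjoint sets of measure one.
  Every lattice term now has the same modular functional at $\bar f$ as
  at $\bar g$, and so do its multiples, whence it also has the same
  norm.
  By Fact~\ref{fct:Poitevin} the tuples have the same complete type,
  and Fact~\ref{fct:Logic}(iv) applies.

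  Conversely, assume that $2k\in K$ with $k\geq2$.
  Take $N\in\cA\cN_K^\Theta$ having $L_{2k}([0,\pi),d\alpha/\pi)$ as a
  band.
  Let $\bar f=(\cos\alpha,\sin\alpha)$ and
  $\bar g=(\cos\alpha',\sin\alpha')$, where $\alpha'$ is $\alpha$
  rounded down to a multiple of $\pi/(k+1)$.
  For each $a$, the function $\langle a,\bar f\rangle^{2k}$ is a
  trigonometric polynomial of degree at most $k$ in $2\alpha$.
  Its mean therefore equals its average over $k+1$ equally spaced
  points, so $\bar f$ and $\bar g$ have the same quantifier-free type.
  If they had the same complete type, then Fact~\ref{fct:Logic}(i) and
  Proposition~\ref{prp:Form}(iv) would give
  \[
    \Theta\bigl(Q(f_1,f_2-cf_1)\bigr)=\Theta\bigl(Q(g_1,g_2-cg_1)\bigr)
    \qquad\text{for all }c\in\bR.
  \]
  The left hand side is strictly decreasing in $c$, whereas the right
  hand side takes finitely many values, a contradiction.
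\end{proof}

\end{document}
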